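\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{protocol}{Lossy Protocol}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\ORS}{\mathsf{ORS}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\sm}{\setminus}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\fdel}{\textnormal{\textsc{$\fcal$-Deletion}}}
\newcommand{\twdel}{\textnormal{\textsc{Treewidth-$\eta$-Deletion}}}

\title{Uniform Lossy Kernelization for Reducing Treewidth:\\
A Dichotomy via Ruzsa--Szemer\'edi Graphs}
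\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite family $\fcal$ of graphs with a planar member. The \fdel\ problem asks for $k$ vertices that hit all minor models of graphs from $\fcal$. Sharma \& W\l odarczyk [STACS 2026] gave a $(1+\eps)$-lossy protocol for it whose oracle calls have size $\Oh_{\fcal,\eps}(k^{\Oh(\eps^{-1}\log(1/\eps))})$. They asked whether the exponent can be made independent of $\eps$ as well as of $\fcal$.

We show that, under a complexity assumption, this question for protocols of polynomial total size is equivalent to a well-known problem in extremal graph theory: can an $n$-vertex graph be a union of $n^{\Omega(1)}$ edge-disjoint induced matchings of linear size? If it cannot, then for all $\fcal$ and $\eps$ there is a $(1+\eps)$-lossy kernelization protocol that sends only $k^{1+o(1)}$ bits in total. If it can, then the exponent must be $(1/\eps)^{\Omega(1)}$, already for \twdel, unless $\mathrm{coNP}\subseteq\textrm{io-NP/poly}$.

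With no hypothesis on induced matchings, we rule out a uniform exponent for all schemes whose size and running time depend on $\eps$ through a factor $2^{\mathrm{poly}(1/\eps)}$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Both lower bounds also apply to one-shot lossy kernels.
\end{abstract}

\section{Introduction}

Let $\fcal$ be a finite family of graphs containing a planar graph. An instance of \fdel\ consists of a graph $G$ and an integer $k$, and we look for at most $k$ vertices whose removal leaves no minor from $\fcal$. Special cases include \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \twdel, where the remaining graph should have treewidth at most $\eta$. Fomin et al.~\cite{FLMS} gave a kernel of size $\Oh_\fcal(k^{f(\fcal)})$. Giannopoulou et al.~\cite{GJLS} proved that for \twdel\ the exponent must be $\Omega(\eta)$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

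\paragraph{Lossy kernelization.}
An $\alpha$-lossy kernel~\cite{LPRS} may lose a factor $\alpha$ in the quality of the solution. A lossy protocol~\cite{FLLSTZ} may moreover send several small instances to an oracle, and their total length is its \emph{volume}. Sharma and W\l odarczyk~\cite{SW} used these notions to remove $\fcal$ from the exponent. They obtained a $2$-lossy compression of size $\Oh_\fcal(k^6)$. They also obtained a $(1+\eps)$-lossy compression protocol with $r+1$ calls of size $\Oh_{\fcal,\eps}(k^6+k^{3r+1})$, where $r=\Oh(\eps^{-1}\log(1/\eps))$.

Let $\kappa(\eps)$ be the infimum of all $c$ such that, for every $\fcal$ as above, \fdel\ has a $(1+\eps)$-lossy compression protocol of volume $\Oh_{\fcal,\eps}(k^c)$. Thus $\kappa(\eps)=\Oh(\eps^{-1}\log(1/\eps))$. The last question of~\cite{SW} asks for a kernel or protocol whose exponent is independent of $\eps$ too. We study it in the form: is $\kappa$ bounded?

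\paragraph{Ruzsa--Szemer\'edi graphs.}
Let $\RS(n,r)$ be the largest number of edge-disjoint matchings on $n$ vertices, each with at least $r$ edges, such that each is an induced matching in their union. The ordered variant $\ORS(n,r)$ of Behnezhad and Ghafari~\cite{BG} only requires the $j$-th matching to be induced in the union of the first $j$. For a small fixed $\delta>0$, the published bounds~\cite{FLNRRS,Fox} are
\[
n^{\Omega(1/\log\log n)}\le \RS(n,\delta n)\le n/2^{\Omega(\log^* n)}.
\]
We say that \emph{RS graphs are sparse} if $\RS(n,\delta n)\le n^{o(1)}$ for every fixed $\delta>0$.

The closest earlier link to kernelization is due to Fomin et al.~\cite{FLLSTZ}. They connected the density of these graphs to the existence of a $(1+\eps)$-lossy protocol of volume $k^{1.5+o(1)}$ for \textsc{Vertex Cover}.

\paragraph{Our results.}
First, we give a protocol whose cost is controlled by induced matchings. Unlike the protocol of~\cite{SW}, it needs an oracle only for \fdel\ itself. The graphs in $\fcal$ may be disconnected.

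\begin{theorem}[Lossy protocol]\label{thm:protocol}
Let $\fcal$ be a finite family containing a planar graph and let $\eps>0$. There are constants $C,\beta,\delta>0$ such that \fdel\ admits a $(1+\eps)$-lossy kernelization protocol with $\Oh_{\fcal,\eps}(R^\beta)$ calls, each on a graph with $\Oh_{\fcal,\eps}(kR^\beta)$ vertices and edges, where
\[
R=1+\max_{n\le Ck}\ORS(n,\delta n).
\]
If RS graphs are sparse, then its volume is $k^{1+o(1)}$.
\end{theorem}

Our second result is a converse. If sparsity fails, we get dense graphs only for infinitely many $n$. We therefore use the class io-NP/poly of languages that have polynomial-size nondeterministic circuits for infinitely many input lengths.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that $\RS(N,\delta N)\ge N^\gamma$ for some $\delta,\gamma>0$ and infinitely many $N$. Then there is $c>0$ such that for every sufficiently small $\eps>0$ there is $\eta\le1/\eps$ for which \twdel\ has no $(1+\eps)$-lossy compression protocol of volume $\Oh_{\eta,\eps}(k^{(1/\eps)^c})$, unless $\mathrm{coNP}\subseteq\textnormal{io-NP/poly}$.

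If the premise holds for all large $N$, then such a protocol implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

Together with the upper bound of~\cite{SW}, this leaves only two possible behaviors.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
Assume $\mathrm{coNP}\not\subseteq\textnormal{io-NP/poly}$. If RS graphs are sparse, then $\kappa(\eps)\le1$ for all $\eps>0$. Otherwise $\kappa(\eps)=(1/\eps)^{\Theta(1)}$ as $\eps\to0$. In particular, $\kappa$ is bounded if and only if RS graphs are sparse.
\end{corollary}

We do not determine which case holds. However, we can drop the combinatorial premise when the dependence on $\eps$ is at most exponential. The dependence on $\eta$ stays arbitrary.

\begin{theorem}[No efficient uniform scheme]\label{thm:efficient}
For all $a,c\ge1$ there is $\eta$ such that the following holds unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. No algorithm, given $(G,k)$ and $\eps$, acts as a $(1+\eps)$-lossy compression protocol for \twdel\ with volume $\Oh_\eta(2^{(1/\eps)^a}k^c)$ and running time $2^{(1/\eps)^a}|G|^{\Oh_\eta(1)}$.
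\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} lists the tools that we use and Section~\ref{sec:overview} explains the ideas. Theorem~\ref{thm:protocol} is proved in Section~\ref{sec:protocol}. Section~\ref{sec:composition} derives lower bounds from certain systems of cliques. Section~\ref{sec:systems} builds such systems and proves Theorems~\ref{thm:lower} and~\ref{thm:efficient}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. A \emph{solution} in $G$ is a set $S$ such that $G-S$ is $\fcal$-minor-free. Its minimum size is $\opt(G)$. There is $\eta=\eta(\fcal)\ge1$ bounding the treewidth of all $\fcal$-minor-free graphs~\cite{RS}. An $n$-vertex graph of treewidth at most $\eta$ is $\eta$-degenerate, so it has at most $\eta n$ edges and at most $2^\eta n$ non-empty cliques.

\paragraph{Protocols.}
The value of a solution $S$ to $(G,k)$ is $\min(|S|,k+1)$, and approximation ratios refer to this value. An \emph{$\alpha$-lossy compression protocol} is a deterministic polynomial-time algorithm that queries oracles for some optimization problems. If all answers are $c$-approximate, it must output an $\alpha c$-approximate solution. It is a \emph{kernelization protocol} if it queries only the problem being solved. Its \emph{volume} is the length of the sequence of all its queries, encoded as one binary string. A lossy kernel is a protocol with one query.

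\paragraph{Protrusions.}
We use the compression of protrusion decompositions in the following form.

\begin{proposition}[{\cite[Lemma 3 and Section 4]{SW}}]\label{prop:compress}
Fix $\fcal,\eta,\beta$. Suppose that $G-P$ has treewidth at most $\eta$ and $\ell$ components, each with at most $\beta$ neighbors. Given $G,P,k$, one can compute in polynomial time a graph $G'$ with $\Oh(|P|+\ell+k)$ vertices and $|E(G[P])|+\Oh(|P|+\ell+k)$ edges such that
\[
\min(\opt(G'),k+1)=\min(\opt(G),k+1).
\]
A solution $S'$ in $G'$ with $|S'|\le k$ can be turned in polynomial time into a solution in $G$ of size at most $|S'|$.
\end{proposition}

The edge bound is not stated in~\cite{SW}, but it follows from the construction there. The graph $G'$ arises by gluing $\Oh(|P|+\ell+k)$ graphs of bounded size to a subgraph of $G$ on $\Oh(|P|+\ell+k)$ vertices. Any $p$-vertex subgraph of $G$ has at most $|E(G[P])|+(\eta+\beta)p$ edges.

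\paragraph{Boundaried graphs.}
A boundaried graph has an ordered set of distinguished vertices, along which it can be glued to another graph. The next statement is standard; one can take monadic second-order types of sufficiently large quantifier rank~\cite{CE}.

\begin{proposition}\label{prop:types}
Fix $\fcal$ and $\beta$. Graphs with at most $\beta$ boundary vertices can be classified into finitely many \emph{types}, computable in polynomial time on graphs of bounded treewidth, with the following properties. If two graphs have the same type, then
\begin{enumerate}
\item after gluing each to the same graph, both results or neither are $\fcal$-minor-free;
\item they still have the same type after deleting corresponding boundary vertices.
\end{enumerate}
\end{proposition}

\paragraph{Assignment testers.}
The gap in our lower bounds comes from the following form of the PCP theorem.

\begin{proposition}[Dinur~\cite{Dinur}]\label{prop:tester}
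There are a finite alphabet $\Sigma\supseteq\{0,1\}$, a constant $\theta\in(0,1]$, and a polynomial-time algorithm that turns a satisfiable Boolean circuit $\Phi$ into a list of two-variable constraints. The variables are the Boolean inputs of $\Phi$ and auxiliary variables over $\Sigma$.
\begin{enumerate}
\item Every accepted input extends to an assignment satisfying all constraints.
\item If an assignment violates a $\zeta$-fraction of the constraints, then it differs from some accepted input on at most a $(\zeta/\theta)$-fraction of the inputs.
\end{enumerate}
\end{proposition}

\section{Technical overview}\label{sec:overview}

\paragraph{The protocol.}
At a small loss, we find a set $P$ of $\Oh(k)$ vertices such that each component of $G-P$ has boundedly many neighbors. We show the oracle only some of the components and some of the edges inside $P$. Its answer $S$ either can be repaired cheaply, or fails on $\Omega(k)$ pieces whose neighborhoods outside $S$ are disjoint. In the second case we reveal these pieces and ask again.

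The part revealed earlier has bounded treewidth once $S$ is removed, so it links only $\Oh(k)$ pairs in $P\sm S$. Hence a round that links many new pairs yields a large induced matching. If few rounds do so, then the linked pairs form a graph of small degree. Such a graph has few cliques, which bounds the number of remaining rounds.

\paragraph{The lower bound.}
Suppose that an $n$-vertex graph contains $T\gg n$ induced subgraphs of linear size, each a disjoint union of $d$-cliques, with no clique used twice. We can store a table of $T$ bits on this graph. To store a zero at address $j$, we attach a new simplicial vertex to each clique of the $j$-th subgraph. (Simplicial vertices also drive the exact lower bound of~\cite{GJLS}.) A solution for $\eta=d-1$ can then keep most of the $j$-th subgraph only if the $j$-th bit is one. The new vertices do not contribute to the parameter.

We store $T$ instances of an NP-hard problem in such tables. An assignment tester forces every near-optimal solution to read one instance and to certify that it is positive.

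\paragraph{From matchings to cliques.}
A graph has only $\Oh(n)$ edge-disjoint matchings of linear size, whereas we need $T$ to be a high power of $n$. We address a family of $d=\binom q2$-cliques by $d$ independent matchings, while a vertex stores only $q$ keys. This multiplies $\log T/\log n$ by $\Omega(q/\log q)$ and loses only a factor $\mathrm{poly}(q)$ in density. For Theorem~\ref{thm:efficient} we replace the matchings by an explicit arithmetic gadget.

\section{The $(1+\eps)$-lossy kernelization protocol}\label{sec:protocol}

\subsection{A protrusion decomposition with a linear root bag}

The decomposition in~\cite{SW} has a root bag of size $\Oh(k^3)$. We need linear size, so that a matching with $\Omega(k)$ edges covers a constant fraction of the bag.

\begin{lemma}\label{lem:decomposition}
Fix $\eta\ge1$ and $\xi>0$. Given $G$ and $X$ with $\tw(G-X)\le\eta$, one can find in polynomial time sets $Y\subseteq X$ and $Z\subseteq V(G)\sm X$ such that
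\begin{enumerate}
\item $|Z|=\Oh_{\eta,\xi}(|X|)$;
\item each component of $G-(X\cup Z)$ has $\Oh_{\eta,\xi}(1)$ neighbors outside $Y$;
\item $|Y\sm S|\le\xi|X|$ whenever $|S|\le|X|$ and $\tw(G-S)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\lceil2\eta/\xi\rceil$ and $\mu=\lceil2(\eta+b)/\xi\rceil$. Take a rooted tree decomposition of $G-X$ of width at most $\eta$, and let $V_t$ be the union of the bags in the subtree of a node $t$. Each vertex of $X$ has a \emph{load}, initially zero. It is \emph{free} while its load is below $\mu$.

Process the nodes bottom-up. At $t$, consider $G[V_t]$ with the sets $V_{t'}$ of all marked nodes $t'$ removed. If some component of this graph has at least $b$ free neighbors, then \emph{record} one such component, assign $b$ of its free neighbors to it, increase their loads by one, and mark $t$. The recorded sets are disjoint and connected. Their number is $M\le\mu|X|/b$.

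Let $Y$ be the set of vertices of final load $\mu$. Let $Z$ be the union of the bags in the closure of the marked nodes under least common ancestors. The closure has at most $2M$ nodes, and each component $C$ of $G-(X\cup Z)$ has at most $2(\eta+1)$ neighbors in $Z$~\cite{FLMS}. This proves (1).

Let $t$ be the topmost node whose bag meets $C$. Then $t$ is unmarked and $C\subseteq V_t$. Since $C$ avoids all marked bags, it can meet $V_{t'}$ for a marked $t'$ only if $t'$ is an ancestor of $t$. So $C$ was entirely present when $t$ was processed, and it had fewer than $b$ free neighbors at that time. This proves (2).

For (3), count the pairs consisting of a recorded set and a vertex outside $S$ assigned to it. The recorded sets that meet $S$ give at most $b|X|$ pairs. After contracting each of the other recorded sets, the remaining pairs become edges of a minor of $G-S$ on at most $M+|X|$ vertices. Therefore
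\[
\mu|Y\sm S|\le b|X|+\eta(M+|X|)\le\Big(\frac{b+\eta}{\mu}+\frac{\eta}{b}\Big)\mu|X|\le\mu\xi|X|.\qedhere
\]
\end{proof}

\subsection{Revealing the graph on demand}

Fix $\beta\ge2$ and $\delta>0$. In this subsection $P$ is a solution in $G$ with $|P|\le n$, where $n\ge1$, and each component of $G-P$ has at most $\beta$ neighbors. Let $h$ be the largest number of vertices of a graph in $\fcal$, and put
\[
w=h^2+\beta,\qquad g=2^\eta+\eta+2.
\]

A \emph{piece} is a component of $G-P$ or an edge of $G[P]$. For an edge $C$, let $N(C)$ be its set of endpoints. For a set $\acal$ of pieces, the graph $G_\acal$ consists of the vertices $P$, the edges in $\acal$, and the components in $\acal$ with all their incident edges.

Order $P$ arbitrarily. For a component $C$ and $K\subseteq N(C)$, let $G\langle C,K\rangle$ be $G[C\cup K]$ without the edges inside $K$, with boundary $K$. Let $\tau(C,K)$ be its type.

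A solution $S$ in $G_\acal$ is \emph{admissible} if $|S\sm P|\le n$. The \emph{trace} of a piece $C$ is $N(C)\sm S$.

\begin{lemma}\label{lem:traces}
If $S$ is admissible, then the pieces in $\acal$ have at most $gn$ distinct traces.
\end{lemma}

\begin{proof}
At most $n$ components meet $S$. Start with $J=G_\acal[P\sm S]$ and go through the other components in $\acal$. Whenever the trace of a component is not a clique in $J$, add one missing edge inside this trace to $J$. The graph $J$ remains a minor of $G_\acal-S$, so this happens at most $\eta n$ times. Every trace not yet counted is a clique of the final graph $J$. There are at most $2^\eta n+1$ such cliques.
\end{proof}

\begin{definition}[Settled pieces]
An edge outside $\acal$ is \emph{settled} if it meets $S$. A component $C\notin\acal$ with trace $K$ is \emph{settled} if $\acal$ contains $w$ components $C'$ that avoid $S$, have a common trace $K'\supseteq K$, and satisfy $\tau(C',K)=\tau(C,K)$. The other pieces outside $\acal$ are \emph{pending}.
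\end{definition}

By Proposition~\ref{prop:types}(2), a settled piece stays settled when vertices of $P$ are added to $S$.

\begin{lemma}\label{lem:settled}
If $S$ is a solution in $G_\acal$ and no piece is pending, then $S$ is a solution in $G$.
\end{lemma}

\begin{proof}
We obtain $G-S$ from $G_\acal-S$ by adding the missing components one at a time. Suppose that adding $C$, with trace $K$, turns an $\fcal$-minor-free graph $G_1$ into a graph $G_2$ with a minor $F\in\fcal$.

In a model of $F$, select one vertex in each branch set and one edge for each edge of $F$. Call the selected vertices and the endpoints of the selected edges \emph{terminals}. There are at most $h^2$ of them. In each branch set take a minimal tree containing its terminals, and let $Q$ be the resulting forest.

Consider the $w$ components that settle $C$, with their common trace $K'$. At most $h^2$ of them contain a terminal. Any other one that meets $Q$ contains the interior of a path of $Q$ between two vertices of $K'$. Since $Q$ is a forest and $|K'|\le\beta$, fewer than $\beta$ components do so. Hence some $C'$ among the $w$ components avoids $Q$, and $F$ is a minor of $G_2-C'$.

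In $G_2-C'$, replace $G\langle C,K\rangle$ by $G\langle C',K\rangle$. By Proposition~\ref{prop:types}(1), the result has a minor from $\fcal$. But it is a subgraph of $G_1$, a contradiction.
\end{proof}

\begin{protocol}
For each value of $\tau(\cdot,\emptyset)$, put $(1+wg)n$ components with this value into $\acal$, or all of them if there are fewer. Then repeat the following round.
\begin{enumerate}
\item Compress $G_\acal$ by Proposition~\ref{prop:compress} with parameter $n$, and call the oracle with parameter $n$. If the answer has more than $n$ vertices, output $P$. Otherwise lift it to a solution $S$ in $G_\acal$.
\item While some piece is pending, take a maximal family of pending pieces with pairwise disjoint traces. If it has at least $\delta n$ members, add $\lceil\delta n\rceil$ of them to $\acal$ and start the next round. Otherwise add their traces to $S$.
\item Output $S$.
\end{enumerate}
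\end{protocol}

\begin{lemma}\label{lem:correct}
With a $c$-approximate oracle, the protocol outputs a solution of size at most $c\cdot\opt(G)+\beta^2\delta n$.
\end{lemma}

\begin{proof}
We have $\opt(G_\acal)\le\opt(G)\le n$. If an answer has more than $n$ vertices, then $|P|<n+1\le c\cdot\opt(G)$. Otherwise step 1 gives $|S|\le\min(n,c\cdot\opt(G))$, and $S$ is admissible throughout step 2.

A pending piece has a non-empty trace. For edges this is clear. For a component $C\notin\acal$, at least $wgn$ components $C'\in\acal$ avoid $S$ and satisfy $\tau(C',\emptyset)=\tau(C,\emptyset)$. By Lemma~\ref{lem:traces}, some $w$ of them share a trace. They settle $C$ if its trace is empty.

By maximality of the chosen family, each enlargement of $S$ shrinks the trace of every pending piece. So a round has at most $\beta$ enlargements, each by fewer than $\beta\delta n$ vertices. The protocol stops because $\acal$ grows in every round but the last. Its output is a solution by Lemma~\ref{lem:settled}.
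\end{proof}

\begin{lemma}\label{lem:rounds}
There is $\delta'=\delta'(\fcal,\beta,\delta)>0$ such that the protocol has $\Oh_{\fcal,\beta,\delta}\big((1+\ORS(n,\delta'n))^{\beta}\big)$ rounds.
\end{lemma}

\begin{proof}
When a component $C$ with trace $K$ is added in step 2, give it the \emph{label} $(K,\tau(C,K))$. Put $\rho=\lceil2\beta(1+wg)/\delta\rceil$. The trace of an added component is \emph{stale} if its label was given at least $\rho$ times in earlier rounds. All other traces of added pieces are \emph{fresh}. Any set $K$ occurs as a fresh trace $\Oh(1)$ times: at most $\rho$ times per type, and once as an edge.

Consider a round other than the last, with $S$ and $\acal$ as they are just before the pieces are added. Let $K$ be a stale trace. The earlier components with the same label have traces containing $K$. Since the new component is pending, fewer than $w$ of those that avoid $S$ share any one trace. Thus $\rho\le x_K+wy_K$, where $x_K$ counts the components $C'\in\acal$ that meet $S$ and satisfy $K\subseteq N(C')$, and $y_K$ counts the distinct traces of $\acal$ containing $K$.

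The stale traces of this round are disjoint and non-empty, so a set of size at most $\beta$ contains at most $\beta$ of them. Summing over $K$ and using Lemma~\ref{lem:traces}, we see that their number is at most $\beta(n+wgn)/\rho\le\delta n/2$. Hence the round has at least $\delta n/2$ fresh traces.

For the analysis, maintain a graph $H$ on $P$, initially edgeless. A round is \emph{rich} if at least $\delta n/4$ of its fresh traces are not cliques in $H$. After a rich round, turn these traces into cliques of $H$. Other rounds leave $H$ unchanged.

In a rich round, choose a non-edge of $H$ in each of these traces. This gives a matching $M$ on $P\sm S$ with $|M|\ge\delta n/4$. Each edge of $H-S$ lies in the trace of a piece in $\acal$, so $H-S$ has at most $\beta^2gn/2$ edges. Say that two members of $M$ conflict if an edge of $H$ joins them. The conflict graph has average degree at most $4\beta^2g/\delta$. By Tur\'an's theorem there is $M'\subseteq M$ whose vertex set is independent in $H$, with
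\[
|M'|\ge\delta'n,\qquad\text{where }\delta'=\frac{\delta}{4(1+4\beta^2g/\delta)}.
\]
The matchings $M'$ of earlier rich rounds lie in $H$. Therefore the number $R_0$ of rich rounds is at most $\ORS(n,\delta'n)$.

The final graph $H$ has maximum degree at most $\beta R_0$. So it has at most $n(\beta R_0+1)^{\beta-1}$ non-empty cliques of size at most $\beta$. Each round that is neither rich nor last has at least $\delta n/4$ of these cliques among its fresh traces. Each clique is fresh $\Oh(1)$ times, so there are $\Oh((\beta R_0+1)^{\beta-1})$ such rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Compute a solution $X$ with $|X|\le a\cdot\opt(G)$, where $a=a(\fcal)$, by the deterministic algorithm of Gupta et al.~\cite{GLLMW}. If $X=\emptyset$ or $|X|>ak$, then $X$ has optimal value and we output it.

Otherwise apply Lemma~\ref{lem:decomposition} with $\xi=\eps/(2a)$. Let $\beta\ge2$ be the bound in part (2), and put $n=|X\cup Z|\le C'|X|$, where $C'=C'(\fcal,\eps)$. Part (3), applied to an optimal solution, gives
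\[
|Y|+\opt(G-Y)\le\opt(G)+\xi|X|.
\]
Run the protocol on $G-Y$ with $P=(X\cup Z)\sm Y$ and $\delta=\xi/(\beta^2C')$, and add $Y$ to its output. By Lemma~\ref{lem:correct}, we get a solution of size at most
\[
|Y|+c\cdot\opt(G-Y)+\xi|X|\le c\,(\opt(G)+2\xi|X|)\le(1+\eps)\,c\cdot\opt(G).
\]
Lemma~\ref{lem:rounds} bounds the number of calls, with $\delta'$ as the constant in the theorem. This number is always polynomial, since $\ORS(n,\delta'n)\le n^2$. The set $\acal$ starts with $\Oh(n)$ pieces and gains $\Oh(n)$ per round, so Proposition~\ref{prop:compress} gives the call size.

Finally, Pratt~\cite{Pratt} proved $\RS(n^j,r^j)\ge\ORS(n,r)^{j-1}/j$ for all $j$. Taking $j=2$, we get $R=k^{o(1)}$ if RS graphs are sparse.
\end{proof}

\section{A gap composition from clique systems}\label{sec:composition}

\begin{definition}[Clique system]
A \emph{$(d,n,T,\delta)$-system} consists of an $n$-element set $V$ and families $\kcal_1,\dots,\kcal_T$, each of at least $\delta n$ pairwise disjoint $d$-element subsets of $V$. Writing $V_j=\bigcup\kcal_j$, we require:
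\begin{enumerate}
\item[(C1)] if two elements of $V_j$ lie in a common member of some $\kcal_{j'}$, then they lie in a common member of $\kcal_j$;
\item[(C2)] for $j'\ne j$, no member of $\kcal_{j'}$ is contained in $V_j$;
\item[(C3)] $T$ is a power of two, $\log T\le n$, and a circuit of size $n^{\Oh(1)}$ maps $j$ to the indicator vector of $V_j$.
\end{enumerate}
The exponent in (C3) is a fixed absolute constant.
\end{definition}

The next lemma is a gap composition in the spirit of~\cite{LPRS}. Fix a language $\Lambda\in\mathrm{NP}$. Choose $e$ such that, for large $s$, witnesses for inputs of length $s$ are verified by a circuit of size at most $s^e$, counting its inputs. We consider only lengths $s$ at which $\Lambda$ is non-empty, as the others are trivial.

\begin{lemma}\label{lem:composition}
There are absolute constants $c_0,c_1>0$ with the following property. Given strings $z_1,\dots,z_T\in\{0,1\}^s$ and a $(d,n,T,\delta)$-system with its circuit, where $d\ge3$ and $n\ge s^e$, one can construct in polynomial time a graph $G$ and integers $k_0\le k\le n^{c_0}$. For \twdel\ with $\eta=d-1$, they satisfy $\opt(G)\le k$ and:
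\begin{enumerate}
\item if some $z_j$ is in $\Lambda$, then $\opt(G)\le k_0$;
\item otherwise $\opt(G)\ge k_0+c_1\delta k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\enc\colon\{0,1\}^s\to\{0,1\}^\ell$ be a polynomial-time computable code with $\ell=\Oh(s)$ and distance at least $\ell/10$~\cite{Justesen}.

\emph{The circuit.}
Introduce $N=2\ell n$ Boolean \emph{table variables} $x_{i,b,v}$, for $i\in[\ell]$, $b\in\{0,1\}$ and $v\in V$. The circuit $\Phi$ reads them together with an index $j$, a string $z\in\{0,1\}^s$, and a witness. It accepts if the witness proves $z\in\Lambda$ and, for all $i,b,v$,
\[
x_{i,b,v}=1\iff b=\enc(z)_i\text{ and }v\in V_j.
\]
It has at most $N+2n\le2N$ inputs and size $n^{\Oh(1)}$. Apply Proposition~\ref{prop:tester}. By repeating the whole list of constraints, we may assume that their number $m=n^{\Oh(1)}$ is at least $N$. Put $\lambda=\lfloor m/N\rfloor\ge m/(2N)$.

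\emph{Degree reduction.}
We use expander replacement~\cite{PY}. Each variable gets a \emph{cloud} with one \emph{node} per occurrence in a constraint, and each constraint is placed on its two occurrence nodes. The cloud of $x_{i,b,v}$ gets $\lambda$ further nodes $x^1_{i,b,v},\dots,x^\lambda_{i,b,v}$. The nodes with superscript $p$ form the $p$-th \emph{replica}. Every node has the same domain as its variable.

On each cloud, place equality constraints along a bounded-degree expander in which every set of at most half of the nodes has at least as many outgoing edges as nodes. There are $\nu\le3m$ nodes in total. Each lies in at most $\Delta$ constraints, where $\Delta$ is an absolute constant.

\emph{The graph.}
Let $W$ be the set of all pairs (node, value). Put $k=|W|\le3|\Sigma|m$ and $k_0=k-\nu$. The following subsets of $W$ are \emph{forbidden}:
\begin{enumerate}
\item[(a)] two values of the same node;
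\item[(b)] values of two nodes that violate a constraint between them;
\item[(c)] $\{(x^p_{i,b,v},1):v\in K\}$, for all $p,i,b,j$ with $b\ne\enc(z_j)_i$ and all $K\in\kcal_j$.
\end{enumerate}
To build $G$, start with the vertex set $W$. Extend each forbidden set by new private vertices to a set of size $d+1$, and make this set a clique. Then $W$ is a solution, so $\opt(G)\le k$.

\emph{Proof of (1).}
Let $z_j\in\Lambda$. Take an accepted input of $\Phi$ with this $j$ and with $z=z_j$, and extend it to all nodes so that every constraint holds. Keep the $\nu$ corresponding vertices of $W$ and delete the other $k_0$.

No forbidden set is kept entirely. For (a) and (b) this is clear. If a set of kind (c) coming from $K\in\kcal_{j'}$ were kept, then $b=\enc(z_j)_i$ and $K\subseteq V_j$. By (C2) we would have $j'=j$, contradicting $b\ne\enc(z_{j'})_i$.

So two adjacent kept vertices of $W$ lie in a set of kind (c). They have the same $p,i,b$, and by (C1) they correspond to the same member of $\kcal_j$. Hence the kept part of $W$ has components with at most $d$ vertices. The rest of the remaining graph is obtained by gluing cliques with at most $d$ vertices along cliques. Its treewidth is therefore at most $d-1$.

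\emph{Proof of (2).}
Let $\opt(G)=k_0+\xi$. A solution meets every $(d+1)$-clique. Replacing private vertices by vertices of their forbidden sets, we get $S\subseteq W$ of size at most $k_0+\xi$ that meets all forbidden sets. By (a), each node has at most one value outside $S$. So $\xi\ge0$, and at most $\xi$ nodes have no such value. Give these nodes the value $0$, and give every other node its value outside $S$. This assignment violates at most $\Delta\xi$ constraints and contains no set of kind (c).

Give each variable the most frequent value in its cloud. Every other value occupies at most half of the cloud. By expansion, at most $2\Delta\xi$ nodes in total disagree with their variables. Hence the variables violate at most $3\Delta\xi$ of the $m$ original constraints. By Proposition~\ref{prop:tester}, they differ from an accepted input $x^*$ in at most $6\Delta\xi N/(\theta m)$ places. Moreover, some replica has at most $2\Delta\xi/\lambda\le4\Delta\xi N/m$ disagreeing nodes. This replica differs from $x^*$ on at most $10\Delta\xi N/(\theta m)$ table variables.

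Let $j$ and $z$ be the index and the string in $x^*$. Since $z\in\Lambda$, we have $z\ne z_j$. So there are at least $\ell/10$ positions $i$ with $b:=\enc(z)_i\ne\enc(z_j)_i$. For each such $i$ and each $K\in\kcal_j$, the input $x^*$ has $x_{i,b,v}=1$ for all $v\in K$, whereas the replica does not, by (c). Thus the two differ on at least $\delta n\ell/10=\delta N/20$ variables. Comparing the two bounds gives
\[
\xi\ge\frac{\theta\delta m}{200\Delta}\ge\frac{\theta}{600\Delta|\Sigma|}\,\delta k.\qedhere
\]
\end{proof}

We next apply the argument of Fortnow and Santhanam~\cite{FS} and of Dell and van Melkebeek~\cite{DvM}. We repeat it because we need it for one input length at a time.

\begin{lemma}\label{lem:collapse}
Suppose that for each length $s$ in some set we have a $(d,n,T,\delta)$-system with $d\ge3$, $n\ge s^e$ and $n,T\le s^{\Oh(1)}$. Suppose also that, for some $\eps<c_1\delta$, a $(1+\eps)$-lossy compression protocol has volume at most $T$ and running time $s^{\Oh(1)}$ on the instances $(G,k)$ of Lemma~\ref{lem:composition}. Then, on these lengths, the complement of $\Lambda$ has nondeterministic circuits of size $s^{\Oh(1)}$.
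\end{lemma}

\begin{proof}
Fix deterministic oracles that answer optimally. The protocol outputs a solution of value below $k_0+c_1\delta k$ if and only if some $z_j$ is in $\Lambda$. Its transcript of queries and answers is determined by the queries, so there are at most $2^{T+1}$ transcripts.

Let $B$ be a non-empty set of negative instances of length $s$. Some transcript is shared by at least $|B|^T/2^{T+1}\ge(|B|/4)^T$ tuples in $B^T$. At least $|B|/4$ strings occur in these tuples. Start with all negative instances, remove these strings, and repeat. We obtain $\Oh(s)$ transcripts such that every negative instance occurs in a tuple producing one of them.

The circuit contains the system and these transcripts. On input $z$, it guesses a tuple containing $z$ and one stored transcript, and simulates the protocol with the stored answers. It accepts if all queries match the transcript and the output has value at least $k_0+c_1\delta k$. The stored answers are the true ones, so it accepts exactly the negative instances.
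\end{proof}

\section{Constructing clique systems}\label{sec:systems}

Both lower bounds use the following object.

\begin{definition}[Fan]
A \emph{$(q,\sigma)$-fan} consists of finite sets $A,\Pi,U$, where $|U|\le|A|$ is a power of two, together with a set $L_u\subseteq A$ and an injection $\mu_u\colon A\to A\times\Pi$ for each $u\in U$. We require:
\begin{enumerate}
\item[(F1)] if $x\in L_u$ and $\mu_{u'}(x)\in\mu_u(A)$, then $u'=u$;
\item[(F2)] any $q$ or fewer of the sets $L_u$ have at least $\sigma^{1/q}|A|$ common elements.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:amplify}
A $(q,\sigma)$-fan with $q\ge3$ yields a $(d,n,T,\delta)$-system with
\[
d=\binom q2,\qquad n=d\,|\Pi|^2|A|^q,\qquad T=|U|^d,\qquad\delta=\frac{\sigma}{d\,|\Pi|^2}.
\]
\end{lemma}

\begin{proof}
The set $V$ has one part for each two-element set $a\subseteq[q]$. This part consists of the $q$-tuples whose coordinates in $a$ belong to $A\times\Pi$ and whose other coordinates belong to $A$. For $x\in A^q$ and $u\in U$, let $v_a(x,u)$ be obtained from $x$ by applying $\mu_u$ to both coordinates in $a$. This map is injective in $x$.

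The indices of the system are the tuples $j=(u_a)_a\in U^d$. Call $x\in A^q$ \emph{good} for $j$ if $x_i\in L_{u_a}$ whenever $i\in a$. By (F2), at least $\sigma|A|^q=\delta n$ tuples are good. Let $\kcal_j$ consist of the sets $\{v_a(x,u_a)\}_a$ for all good $x$. They are pairwise disjoint by injectivity.

Consider a member $\{v_a(x',u'_a)\}_a$ of $\kcal_{j'}$ whose elements in two parts $a\ne b$ lie in $V_j$. Then there are $x,y$, both good for $j$, with
\[
v_a(x',u'_a)=v_a(x,u_a)\qquad\text{and}\qquad v_b(x',u'_b)=v_b(y,u_b).
\]
Pick $i\in a\sm b$. The second equation gives $x'_i=y_i$, and $y_i\in L_{u_a}$ because $y$ is good. The first equation gives $\mu_{u'_a}(x'_i)=\mu_{u_a}(x_i)$. By (F1) we get $u'_a=u_a$, and then $x'=x$ by injectivity. Symmetrically, $u'_b=u_b$ and $x'=y$.

The equality $x=y$ proves (C1). If the whole member lies in $V_j$, then $u'_a=u_a$ for all $a$, which proves (C2). For (C3), note that $\log T\le d|A|\le n$. A circuit containing the tables of all $\mu_u$ and $L_u$ can go through the at most $n$ tuples $x$ and mark the elements of $V_j$. Its size is polynomial in $n$, with an absolute exponent.
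\end{proof}

\subsection{Fans from induced matchings}

\begin{lemma}\label{lem:fan-rs}
Let $t\le\min(N,\RS(N,\delta N))$ be a power of two, and let $r=\lceil\ln(2q^2)/\delta\rceil$. There is a $(q,1/2)$-fan with $|A|=N^r$, $|\Pi|=2^r$ and $|U|=t$.
\end{lemma}

\begin{proof}
Let $M_u$, for $u\in U$, be the induced matchings on $[N]$. Let $A=[N]^r$ and let $\Pi$ be the power set of $[r]$. Define $\mu_u(x)=(y,\pi)$ as follows. The set $\pi$ consists of those $p$ for which $x_p\in V(M_u)$. For $p\in\pi$, let $y_p$ be the partner of $x_p$ in $M_u$, and otherwise let $y_p=x_p$. This map is injective. Let $L_u$ consist of the tuples with some coordinate in $V(M_u)$.

For (F1), let $x\in L_u$ and $\mu_{u'}(x)=\mu_u(z)=(y,\pi)$. Choose $p$ with $x_p\in V(M_u)$. If $p\notin\pi$, then $z_p=y_p=x_p\in V(M_u)$, which forces $p\in\pi$. So $p\in\pi$. Then $x_py_p$ is an edge of $M_{u'}$, and both its ends lie in $V(M_u)$. As $M_u$ is induced, $u'=u$.

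A random tuple misses $L_u$ with probability at most $(1-2\delta)^r\le1/(2q^2)$. The union bound and the inequality $(1-1/(2q))^q\ge1/2$ give (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\gamma\le1$. For $N$ as in the premise, take a power of two $t$ with $N^\gamma/2\le t\le N^\gamma$. For fixed $q\ge3$ and large $N$, Lemmas~\ref{lem:fan-rs} and~\ref{lem:amplify} give a $(d,n,T,\delta')$-system with
\[
N\le n\le N^{2qr},\qquad N^d\ge T\ge N^{\gamma d/2}\ge n^{\gamma(q-1)/(8r)},\qquad\delta'=\frac1{2d\,4^r}\ge q^{-C}.
\]
Here $r=\Oh_\delta(\log q)$, and $C\ge1$ depends only on $\delta$.

Put $q=\lfloor\eps^{-1/(2C)}\rfloor$, $\eta=d-1\le1/\eps$ and $c=1/(4C)$. For all sufficiently small $\eps$,
\[
c_1\delta'\ge c_1\sqrt\eps>\eps\qquad\text{and}\qquad\frac{\gamma(q-1)}{8r}>c_0\,\eps^{-c}.
\]
Since $k\le n^{c_0}$, a protocol of volume $\Oh(k^{\eps^{-c}})$ has volume at most $T$ on the composed instances once $N$ is large.

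Apply Lemma~\ref{lem:collapse} to any $\Lambda\in\mathrm{NP}$ with $s=\lfloor N^{1/e}\rfloor$. This covers infinitely many lengths $s$. If the premise holds for all large $N$, it covers all large $s$.
\end{proof}

\subsection{An explicit fan}

Fischer et al.~\cite{FLNRRS} build induced matchings by translating grid points along nearly orthogonal vectors. We use their idea on $m$ scales of the same grid at once.

\begin{lemma}\label{lem:fan-explicit}
Fix $q\ge3$ and put $r=\lceil10\ln(2q^2)\rceil$ and $B=20r$. For all large $D$ and all $m\ge1$ there is a $(q,2^{-m})$-fan with
\[
|A|=(2DB^m)^D\cdot10^{mr},\qquad|\Pi|=2^{mr},\qquad\log|U|=m\lfloor D/(2000r^2)\rfloor.
\]
\end{lemma}

\begin{proof}
Let $t=2^{\lfloor D/(2000r^2)\rfloor}$. Choose vectors $v_{c,p}\in\{-1,1\}^D$, for $c\in[t]$ and $p\in[r]$, whose pairwise inner products have absolute value at most $D/(20r)$. Random vectors have this property with positive probability. Indeed, by Hoeffding's inequality a given pair fails with probability at most $2\exp(-D/(800r^2))$, and there are fewer than $(tr)^2/2$ pairs.

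Put $U=[t]^m$ and $A=(\mathbb Z_{2DB^m})^D\times(\mathbb Z_{10})^{[m]\times[r]}$. Let $\Pi$ be the power set of $[m]\times[r]$. For $u\in U$ and $(x,\omega)\in A$, define the \emph{phases}
\[
\varphi^u_{i,p}(x,\omega)=\frac{\langle x,v_{u_i,p}\rangle}{2DB^i}+\frac{\omega_{i,p}}{10}\ \bmod 1.
\]
They are well defined because $2DB^i$ divides the modulus. Let $\pi$ be the set of pairs $(i,p)$ whose phase lies in $[1/2,1)$, and put
\[
\mu_u(x,\omega)=\Big(\Big(x+\sum_{(i,p)\in\pi}B^iv_{u_i,p},\ \omega\Big),\ \pi\Big).
\]
This map is injective because it records $\pi$. Let $L_u$ consist of those $(x,\omega)$ such that for each $i$ there is $p$ with $\varphi^u_{i,p}(x,\omega)\in[0.7,0.8)$.

For (F2), fix $x$ and choose $\omega$ at random. A given $u$ fails at a given $i$ with probability $0.9^r\le1/(2q^2)$. Events for different values of $i$ depend on disjoint parts of $\omega$. So $q$ given indices all succeed with probability at least $(1-1/(2q))^m\ge2^{-m/q}$.

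For (F1), suppose that $(x,\omega)\in L_u$ and $\mu_{u'}(x,\omega)=\mu_u(z,\omega)$, with common last entry $\pi$ and with $u'\ne u$. Let $i$ be the largest position with $u'_i\ne u_i$, and choose $p$ with $\varphi^u_{i,p}(x,\omega)\in[0.7,0.8)$. The translations on scales above $i$ cancel, so
\[
x-z=\sum_{(i',p')\in\pi,\ i'\le i}B^{i'}\big(v_{u_{i'},p'}-v_{u'_{i'},p'}\big).
\]
Take the inner product with $v_{u_i,p}$ and divide by $2DB^i$. The vector $v_{u_i,p}$ itself contributes $1/2$ if $(i,p)\in\pi$. The at most $2r$ other vectors on scale $i$ contribute at most $1/20$ in total absolute value. The lower scales contribute at most $r/(B-1)\le1/19$. Hence, modulo $1$, the phase $\varphi^u_{i,p}(x,\omega)$ is at distance less than $0.2$ from
\[
\varphi^u_{i,p}(z,\omega)+\tfrac12\cdot\mathbf 1[(i,p)\in\pi].
\]
By the definition of $\mu_u(z,\omega)$, this number lies in $[0,1/2)$ modulo $1$. So $\varphi^u_{i,p}(x,\omega)\notin[0.7,0.8)$, a contradiction.
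\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Let $r$ be as in Lemma~\ref{lem:fan-explicit} and put $\alpha=1/(6ar)$. Since $r=\Oh(\log q)$, we can fix $q$ so large that
\[
\frac{(q-1)\alpha}{18000\,r^2}\ge c_0c+2.
\]
Let $d=\binom q2$ and $\eta=d-1$. Apply Lemmas~\ref{lem:fan-explicit} and~\ref{lem:amplify} with $m=\lceil\alpha\log D\rceil$. As $\alpha\log B\le1$, for large $D$ the resulting $(d,n,T,\delta)$-system satisfies
\[
qD\log D\le\log n\le3qD\log D,\qquad
\log T\ge\frac{d\alpha D\log D}{3000\,r^2},\qquad
\frac1\delta\le d\,2^{3mr}=\Oh_q\big(D^{1/(2a)}\big).
\]
In particular, $n^{c_0c+2}\le T\le n^d$.

Take $\eps=1/\lceil2/(c_1\delta)\rceil$. Then $\eps<c_1\delta$ and $(1/\eps)^a=\Oh_{q,a}(\sqrt D)$, so $2^{(1/\eps)^a}\le n$ for large $D$. On the instances of Lemma~\ref{lem:composition}, the supposed algorithm therefore runs in time $n^{\Oh(1)}$ and has volume $\Oh(n^{1+c_0c})$. This is at most $T$ for large $D$.

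Let $\Lambda\in\mathrm{NP}$. For each large $s$, choose the least $D$ with $qD\log D\ge e\log s$. Then $s^e\le n\le s^{\Oh(1)}$. By Lemma~\ref{lem:collapse}, $\Lambda\in\mathrm{coNP/poly}$.
\end{proof}

\section{Conclusion}

Unless $\mathrm{coNP}\subseteq\textrm{io-NP/poly}$, the best exponent of a $(1+\eps)$-lossy protocol for \fdel\ is either at most $1$ or $(1/\eps)^{\Theta(1)}$, and the density of Ruzsa--Szemer\'edi graphs decides which. We have not proved Theorem~\ref{thm:efficient} for an arbitrary dependence on $\eps$. By Theorem~\ref{thm:protocol}, that statement would imply that RS graphs are not sparse, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Two further questions remain. In the second case of Corollary~\ref{cor:dichotomy}, is $\kappa(\eps)=(1/\eps)^{1-o(1)}$? And since our lower bounds concern volume, can each single call have uniform size if $k^{f(\fcal,\eps)}$ calls are allowed?

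\end{document}
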